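\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\theoremstyle{definition}
\newtheorem{Rmk}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\E}{\mathbb E}

\begin{document}
\begin{center}
\LARGE Frequency Regulation with Lossy Storage:\\ Exact Solutions, Hardness, and Approximation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent A battery that sells frequency regulation and trades electricity must honor its bids for every frequency trajectory in a budget uncertainty set. Conversion losses make the choice of bids a nonconvex robust optimization problem. For constant bids, Lauinger, Vuille, and Kuhn solved this problem assuming symmetric frequency deviations, positive prices, and a roundtrip efficiency above one third. We remove all three assumptions and find the exact efficiency threshold for a convex feasible set. For time-varying bids, the best known exact formulation is a mixed-integer bilinear program. We prove that the problem is strongly NP-hard for every fixed roundtrip efficiency below one, even with positive prices and even if only the energy bid varies. We then give an approximation scheme that attains the optimal cost while relaxing the state-of-charge constraints by a fraction $\varepsilon$ of the battery capacity. It runs in polynomial time for every fixed $\varepsilon$. Unless $\mathrm P=\mathrm{NP}$, no such scheme is also polynomial in $1/\varepsilon$.

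\section{Introduction}

In the late 1980s, the power grid of West Berlin was an electrical island, and the city's utility installed a large lead-acid battery to help keep the frequency steady. Today's grid batteries still provide this service, but they also buy electricity when it is cheap and sell it when it is dear. The two activities compete for the same capacity. They are further linked by conversion losses, because the effect of a frequency deviation on the stored energy depends on whether the battery is charging or discharging at that moment.

\citet{LVK} studied an operator who places one energy bid and one regulation bid for a whole day. Their Theorem~2 identifies the optimal bids if the frequency deviations are symmetric, the prices are positive, and the roundtrip efficiency exceeds $\frac13$. Their Theorem~3 gives a formula if, in addition, the initial and target states-of-charge coincide. \citet{LCS} allowed the bids to change between trading intervals. They obtained an exact mixed-integer bilinear reformulation, tractable special cases, and mixed-integer linear bounds that are close in practice. To our knowledge, the complexity of the general problem has remained open.

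We ask two questions:
\begin{enumerate}
\item Which assumptions does the solution for constant bids really need?
\item Can the problem still be solved efficiently when the bids vary over time?
\end{enumerate}
Our answers are as follows.
\begin{enumerate}
\item For constant bids, an explicit solution exists for all distributions, efficiencies, prices, and targets (Theorem~\ref{th:as}). Under symmetry, the feasible regulation bids form an interval at every efficiency. For general unbiased deviations, this is guaranteed if and only if the roundtrip efficiency is at least $\frac{1-\theta}{3-\theta}$, where $\theta$ is the activation ratio (Theorem~\ref{th:cvx}).
\item For time-varying bids, the problem is a linear program without losses and strongly NP-hard with any fixed amount of losses. A time-varying energy bid alone suffices for hardness (Theorem~\ref{th:hard}).
\item The problem with time-varying bids has a polynomial-time approximation scheme (Theorem~\ref{th:ptas}), but no fully polynomial one unless $\mathrm P=\mathrm{NP}$.
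\end{enumerate}

Three further lines of work put these results in context. First, \citet{V2G} showed that a robust model with time-varying bids reduces to a linear program if electricity can be bought but not sold. Together with \citet{LVK}, this suggested that robustness makes storage problems easier. Theorem~\ref{th:hard} marks the limit of that principle.

Second, pure arbitrage with a single battery is solvable in polynomial time for prices of any sign \citep{BO}, also with conversion losses \citep[see][]{Morales}. Our hardness result thus stems from the interaction of arbitrage with regulation.

Third, \citet{HNO} proved \#P-hardness for a storage problem posed as a Markov decision process with different purchase and sale prices. Our model has a single energy price per interval and no recourse, and the difficulty has a different source.

Section~\ref{sec:pb} states the problem, and Section~\ref{sec:red} reduces it to finite dimensions. Section~\ref{sec:as} treats constant bids. Sections~\ref{sec:hard} and~\ref{sec:ptas} treat time-varying bids. The proofs are collected in Appendix~\ref{sec:proofs}.

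\paragraph{Notation.} Tildes mark random objects. We write $[z]^+=\max\{z,0\}$ and $[z]^-=[-z]^+$, and we use the conventions $\inf\emptyset=+\infty$, $\sup\emptyset=-\infty$, $z/0=+\infty$ for $z\ge0$, and $z/0=-\infty$ for $z<0$.

\section{Problem Description}\label{sec:pb}

The horizon $\T=[0,T]$ is divided into $K$ closed trading intervals $\T_1,\dots,\T_K$ of length $\tau=T/K$. For interval $k$, the operator buys power $b_k\in\R$ at the expected price $c^b_k$ and sells regulation power $r_k\ge0$ at the expected price $c^r_k$. The intervals are grouped into \emph{regulation blocks} of consecutive intervals, and $r_k$ must be constant on each block. We write $b(t)$ and $r(t)$ for the corresponding step functions.

When the normalized frequency deviation is $\delta(t)\in[-1,1]$, the battery draws the power $b(t)+\delta(t)r(t)$ from the grid. With charging and discharging efficiencies $\eta^+,\eta^-\in(0,1]$, its state-of-charge is
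\[
y(\delta,t)=y_0+\int_0^t h\big(b(t')+\delta(t')r(t')\big)\,\mathrm dt',
\qquad\text{where}\quad h(p)=\min\{\eta^+p,\;p/\eta^-\}.
\]
We call $\eta=\eta^+\eta^-$ the roundtrip efficiency. The battery has storage capacity $\bar y>0$, power limits $\bar y^+,\bar y^->0$, and initial state-of-charge $y_0\in[0,\bar y]$. The operator must be able to deliver for all trajectories in
\[
\D=\Big\{\delta:\T\to[-1,1]\text{ Riemann integrable}\;:\;\int_\T|\delta(t)|\,\mathrm dt\le\gamma\Big\},
\]
where $\gamma\in(0,T]$. The \emph{activation ratio} is $\theta=\gamma/T$. The actual trajectory $\tilde\delta$ is a measurable stochastic process that lies in $\D$ almost surely. Given a target $y^\star$, the operator solves
\begin{equation}\tag{R}\label{pb:R}
\begin{array}{cll}
\min & \tau\sum_{k=1}^K\big(c^b_kb_k-c^r_kr_k\big)\\[3pt]
\text{s.t.} & r\text{ is nonnegative and constant on each block}\\[2pt]
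& b_k+r_k\le\bar y^+,\quad r_k-b_k\le\bar y^- & \forall k\\[2pt]
& 0\le y(\delta,t)\le\bar y & \forall\delta\in\D,\ \forall t\in\T\\[2pt]
& \E\,y(\tilde\delta,T)=y^\star .
\end{array}
\end{equation}
The feasible set is compact, so an optimal solution exists whenever the problem is feasible. For $K=1$, this is the problem of \citet{LVK}, who write $x^b$ and $x^r$ for $b$ and $r$. If every interval is its own block and the terminal constraint is dropped, it is the problem of \citet{LCS} with linear costs and equal bids for up- and downregulation, as the European market requires.

We call bids \emph{$\varepsilon$-feasible} if they satisfy the block and power constraints, if $-\varepsilon\bar y\le y(\delta,t)\le(1+\varepsilon)\bar y$ on $\D\times\T$, and if $|\E\,y(\tilde\delta,T)-y^\star|\le\varepsilon\bar y$. An \emph{approximation scheme} takes an instance and a number $\varepsilon\in(0,\frac12]$. It either returns $\varepsilon$-feasible bids that cost no more than any feasible bids, or it correctly reports that \eqref{pb:R} is infeasible.

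\section{Reduction to a Deterministic Optimization Problem}\label{sec:red}

We first eliminate the trajectories by putting a price $\lambda\ge0$ on the uncertainty budget, in the spirit of \citet{BS}. For each sign, define
\begin{align*}
\psi^\pm_\lambda(b,r)&=\max_{|v|\le1}\ \pm h(b+vr)-\lambda|v|,\\
\Phi^\pm_k(\lambda)&=\gamma\lambda+\tau\sum_{l<k}\psi^\pm_\lambda(b_l,r_l)+\tau\big[\psi^\pm_\lambda(b_k,r_k)\big]^+ .
\end{align*}

\begin{Prop}[Constraint reduction]\label{prop:cr}
The following hold for all bids with $r\ge0$.
\begin{enumerate}
\item[(i)] For every $k$ and each sign, $\max_{\delta\in\D,\,t\in\T_k}\pm(y(\delta,t)-y_0)=\min_{\lambda\ge0}\Phi^\pm_k(\lambda)$.
\item[(ii)] If $\gamma/\tau$ is an integer, then $y$ attains its minimum over $\D\times\T$ at a multiple of $\tau$ and at a trajectory that equals $-1$ on at most $\gamma/\tau$ trading intervals and $0$ elsewhere.
\end{enumerate}
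\end{Prop}

Reductions of this kind are due to \citet{V2G} and \citet{LCS}. We claim no novelty for Proposition~\ref{prop:cr} and prove it only to have it available in this form and for all $\gamma$.

In the rest of this section, let $K=1$ and drop the index $k$. By \citet[Proposition~2]{LVK}, bids with $r\ge0$ satisfy the power limits and the robust constraints if and only if
\begin{equation}\label{eq:poly}
b+r\le A^+,\qquad r-b\le A^-,\qquad b+\theta r\le B^+,\qquad \theta r-b\le B^-,
\end{equation}
where
\[
A^+=\min\Big\{\bar y^+,\frac{\bar y-y_0}{\eta^+\gamma}\Big\},\quad
A^-=\min\Big\{\bar y^-,\frac{\eta^-y_0}{\gamma}\Big\},\quad
B^+=\frac{\bar y-y_0}{\eta^+T},\quad B^-=\frac{\eta^-y_0}{T}.
\]
They also observed that the terminal constraint makes $b$ an implicit function of $r$. We compute this function explicitly. Let $\tilde\xi$ be the value of $\tilde\delta$ at an independent, uniformly distributed time. Denote its distribution function by $F$, its quantile function by $F^{-1}$, and its mean by $\mu$. Note that $\E|\tilde\xi|\le\theta$. For $u\in[0,1]$, set
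\[
L(u)=\int_0^uF^{-1}(v)\,\mathrm dv,\qquad w(u)=\eta+(1-\eta)u,
\]
\[
\beta(u)=\frac{\eta^-(y^\star-y_0)}{T\,w(u)},\qquad m(u)=-\frac{\eta\mu+(1-\eta)L(u)}{w(u)}.
\]

\begin{Prop}[Implicit function]\label{prop:g}
For $K=1$ and $r\ge0$, the terminal constraint holds if and only if
\[
b=g(r):=\max_{u\in[0,1]}\ \beta(u)+m(u)\,r .
\]
If $r>0$, the maximum is attained at $u=F(-g(r)/r)$. Moreover, $-\theta\le m(u)\le1$ for all $u$.
\end{Prop}

\section{Analytical Solution}\label{sec:as}

Let $K=1$. Inserting $g$ into \eqref{eq:poly} leads to the numbers
\begin{gather*}
\bar r=\min\Big\{\inf_u\frac{A^+-\beta(u)}{1+m(u)},\ \ \sup_u\frac{A^-+\beta(u)}{1-m(u)},\ \ \inf_u\frac{B^+-\beta(u)}{\theta+m(u)}\Big\},\\
r_{\rm lo}=\sup_{u:\,m(u)\le\theta}\frac{B^-+\beta(u)}{\theta-m(u)},\qquad
r_{\rm hi}=\inf_{u:\,m(u)>\theta}\frac{B^-+\beta(u)}{\theta-m(u)},
\end{gather*}
where $u$ ranges over $[0,1]$. If $c^b>0$, marginal cost reaches marginal revenue at
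\[
r_{\rm s}=\Big[\inf_{u:\,m(u)\ge c^r/c^b}\ \ \sup_{v:\,m(v)<c^r/c^b}\ \frac{\beta(v)-\beta(u)}{m(u)-m(v)}\Big]^+ .
\]
If $c^b\le0$, we put $r_{\rm s}=0$.

\begin{Th}[Analytical solution]\label{th:as}
Let $K=1$. Problem \eqref{pb:R} is feasible if and only if $0\le y^\star\le\bar y$ and $-\bar y^-\le g(0)\le\bar y^+$. In this case, the feasible bids are the pairs $(g(r),r)$ with
\[
r\in\X=[0,\bar r]\setminus(r_{\rm lo},r_{\rm hi}),
\]
and an optimal regulation bid lies in $\X\cap\{0,\bar r,r_{\rm lo},r_{\rm hi},r_{\rm s}\}$.
\end{Th}

The interval $(r_{\rm lo},r_{\rm hi})$ may be empty. If $\tilde\xi$ has finite support, as an empirical distribution does, then $u$ and $v$ may be restricted to the finitely many values of $F$. The optimal bids are then obtained exactly, without bisection.

\begin{Rmk}[Expectiles]
If $y_0=y^\star$, then $g(r)=mr$ with $m=\max_um(u)$. By \eqref{eq:poly}, it is optimal to choose $r=0$ if $c^bm\ge c^r$, and otherwise
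\[
r=\min\Big\{\frac{\bar y^+}{1+m},\ \frac{\bar y^-}{1-m},\ \frac{\bar y-y_0}{\eta^+(\gamma+\max\{Tm,\gamma m\})},\ \frac{\eta^-y_0}{\gamma-\min\{Tm,\gamma m\}}\Big\}.
\]
This extends Theorem~3 of \citet{LVK} to all distributions and prices. The slope $m$ is the expectile of $-\tilde\xi$ at level $1/(1+\eta)$ \citep{NP}, and the formula $m=\max_um(u)$ is a form of the known quantile representation of expectiles \citep[see][]{BKMR}. \hfill$\Box$
\end{Rmk}

We next determine when $\X$ can have a gap.

\begin{Th}[Convex feasible set]\label{th:cvx}
Let $K=1$, and let \eqref{pb:R} be feasible. The set $\X$ is an interval if
\begin{enumerate}
\item[(i)] $\mu\ge0$ and $F(0)\ge\frac12$, which holds for every symmetric distribution, or
\item[(ii)] $\mu\ge0$ and $\eta\ge\frac{1-\theta}{3-\theta}$.
\end{enumerate}
Conversely, fix $\theta<1$. For every $\eta<\frac{1-\theta}{3-\theta}$ there is an instance with $\mu=0$ in which $\X$ is disconnected, and for every $\eta<1$ there is such an instance with $\mu<0$.
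\end{Th}

\citet{LVK} state that $\X$ splits into two segments when $\eta\le\frac13$. Part~(i) shows that this never happens under their symmetry assumption, so their efficiency assumption is unnecessary.

\section{Computational Complexity}\label{sec:hard}

One would like an efficient exact solution for every $K$. Without losses this is easy. If $\eta=1$, then $\psi^\pm_\lambda(b,r)=\pm b+[r-\lambda]^+$ and the terminal constraint is linear, so Proposition~\ref{prop:cr} turns \eqref{pb:R} into a linear program. With losses, the situation changes completely.

\begin{Th}[Hardness]\label{th:hard}
Fix rational efficiencies with $\eta^+\eta^-<1$. Then problem \eqref{pb:R} is strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, it has no approximation scheme whose running time is polynomial in the input length and in $1/\varepsilon$. Both claims hold in each of the following settings:
\begin{enumerate}
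\item[(I)] every trading interval is its own regulation block;
\item[(II)] the whole horizon is a single regulation block.
\end{enumerate}
They hold with or without the terminal constraint, and even if $\gamma/\tau$ is an integer and $0<c^r_k<c^b_k$ for all $k$.
\end{Th}

Setting (II) is the model of \citet{LVK} with the single change that the energy bid may vary. In both settings the battery parameters are constant over time, so the combinatorial structure must be encoded in the prices.

The idea is as follows. The worst trajectory for the lower state-of-charge bound spends its budget on the intervals where it does the most damage. Suitable prices force a tie between chosen intervals at the moment when they drop out of this worst case. Ties copy a number between distant intervals, and repeated returns of the lowest state-of-charge to zero impose linear equations on the copies. This lets us write down the linear relaxation of an exact cover problem. One upper bound on the state-of-charge, which is concave in the bids, then excludes all fractional solutions.

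\begin{Rmk}[Role of the budget]
Consider setting (I) with $\gamma=T$ and no terminal constraint. The extreme trajectories are then $\delta=\pm1$, and all constraints are linear in $p^\pm_k=h(b_k\pm r_k)$. The cost of interval $k$ is $\frac\tau2(c^b_k-c^r_k)h^{-1}(p^+_k)+\frac\tau2(c^b_k+c^r_k)h^{-1}(p^-_k)$, which is convex and piecewise linear if $|c^r_k|\le c^b_k$. For the prices in Theorem~\ref{th:hard}, the problem would therefore be a linear program if the budget were removed. \hfill$\Box$
\end{Rmk}

\section{Approximate Solution}\label{sec:ptas}

We now show that a polynomial dependence on $1/\varepsilon$ is all that has to be given up. We assume that the expected increments
\[
G_k(b,r)=\E\int_{\T_k}h\big(b+\tilde\delta(t)r\big)\,\mathrm dt
\]
can be evaluated, as is the case for empirical distributions. Let $\chi=\max\{K,T/\gamma\}/\eta$.

\begin{Th}[Approximation scheme]\label{th:ptas}
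For arbitrary prices, distributions, and regulation blocks, problem \eqref{pb:R} has an approximation scheme that uses $(\chi/\varepsilon)^{O(1/\varepsilon)}$ arithmetic operations and evaluations of the functions $G_k$. The same holds without the terminal constraint.
\end{Th}

For fixed efficiencies and $\gamma\ge\tau$, which covers the instances of Theorem~\ref{th:hard}, the bound is $(K/\varepsilon)^{O(1/\varepsilon)}$. The key fact is that for feasible bids, every optimal multiplier in Proposition~\ref{prop:cr} is at most $\bar y/\gamma$. Hence $O(1/\varepsilon)$ multipliers suffice for the entire horizon, however large $K$ is. This gives a dynamic program of bounded dimension, whose states we round in the manner of \citet{IK}.

\begin{Rmk}[Exact delivery guarantees]\label{rmk:scale}
Suppose that $\sigma=\min\{y_0,\bar y-y_0\}/\bar y>0$. As $y-y_0$ is positively homogeneous in the bids, multiplying the output of the scheme by $\sigma/(\sigma+\varepsilon)$ yields bids that satisfy all power and state-of-charge limits exactly. They miss the target by at most $\varepsilon\bar y+\varepsilon|y^\star-y_0|/\sigma$. If the optimal profit is nonnegative, they earn at least a fraction $1-\varepsilon/\sigma$ of it. \hfill$\Box$
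\end{Rmk}

\section{Conclusions}

With constant bids, the operator's problem has an explicit solution under no assumptions on the distribution, the prices, or the efficiencies. Once the energy bid may vary, any amount of losses makes the problem strongly NP-hard. Unless $\mathrm P=\mathrm{NP}$, mixed-integer formulations thus cannot be replaced in general by efficiently constructible linear programs. The problem can nevertheless be approximated to any fixed accuracy in polynomial time.

These are worst-case results. The hard instances do not resemble market data, and the approximation scheme is not meant to compete with mixed-integer solvers. We do not know whether its exponent $O(1/\varepsilon)$ can be improved, and our reductions do not cover markets with independent bids for up- and downregulation.

\begin{thebibliography}{99}\small
\bibitem[Bakhshi and Ostrowski(2023)]{BO} A.~Bakhshi and J.~Ostrowski. A polynomial algorithm for the lossless battery charging problem. Preprint, 2023.
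\bibitem[Bellini et~al.(2014)]{BKMR} F.~Bellini, B.~Klar, A.~M\"uller, and E.~Rosazza Gianin. Generalized quantiles as risk measures. \emph{Insurance: Mathematics and Economics}, 54:41--48, 2014.
\bibitem[Bertsimas and Sim(2004)]{BS} D.~Bertsimas and M.~Sim. The price of robustness. \emph{Operations Research}, 52(1):35--53, 2004.
\bibitem[Garey and Johnson(1979)]{GJ} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. Freeman, 1979.
\bibitem[Halman et~al.(2018)]{HNO} N.~Halman, G.~Nannicini, and J.~Orlin. On the complexity of energy storage problems. \emph{Discrete Optimization}, 28:31--53, 2018.
\bibitem[Ibarra and Kim(1975)]{IK} O.~H. Ibarra and C.~E. Kim. Fast approximation algorithms for the knapsack and sum of subset problems. \emph{Journal of the ACM}, 22(4):463--468, 1975.
\bibitem[Lauinger et~al.(2024a)]{LVK} D.~Lauinger, F.~Vuille, and D.~Kuhn. Frequency regulation with storage: On losses and profits. \emph{European Journal of Operational Research}, 2024a. arXiv:2306.02987.
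\bibitem[Lauinger et~al.(2024b)]{V2G} D.~Lauinger, F.~Vuille, and D.~Kuhn. Reliable frequency regulation through vehicle-to-grid: Encoding legislation with robust constraints. \emph{Manufacturing \& Service Operations Management}, 2024b. arXiv:2005.06042.
\bibitem[Lauinger et~al.(2025)]{LCS} D.~Lauinger, L.~Cot\'e, and A.~Sun. Storage participation in electricity markets: Time discretization through robust optimization. arXiv:2510.10856, 2025.
\bibitem[Morales(2025)]{Morales} J.~M. Morales. The polyhedral structure of energy storage operations: Convex hull and valid inequalities. arXiv:2506.21470, 2025.
\bibitem[Newey and Powell(1987)]{NP} W.~K. Newey and J.~L. Powell. Asymmetric least squares estimation and testing. \emph{Econometrica}, 55(4):819--847, 1987.
\end{thebibliography}

\appendix
\section{Proofs}\label{sec:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:cr}]
On $\T_l$ we have $\pm h(b_l+\delta(t)r_l)\le\psi^\pm_\lambda(b_l,r_l)+\lambda|\delta(t)|$. Integration gives $\pm(y(\delta,t)-y_0)\le\Phi^\pm_k(\lambda)$ for all $\delta\in\D$, $t\in\T_k$, and $\lambda\ge0$.

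For the converse, let $V_l$ consist of $-1$, $0$, $1$, and $-b_l/r_l$ if this number exists and lies in $[-1,1]$. By piecewise linearity, the maximum defining $\psi^\pm_\lambda(b_l,r_l)$ is attained in $V_l$ for every $\lambda$. Consider the linear program that maximizes $\sum_{l\le k}\sum_{v\in V_l}\pm h(b_l+vr_l)\,s_{lv}$ over $s\ge0$ subject to
\[
\sum_vs_{lv}=\tau\quad(l<k),\qquad\sum_vs_{kv}\le\tau,\qquad\sum_{l,v}|v|\,s_{lv}\le\gamma .
\]
It is feasible and bounded. Each feasible $s$ describes a time $t\in\T_k$ and a step function in $\D$ that spends the time $s_{lv}$ at level $v$ during $\T_l\cap[0,t]$ and vanishes after $t$. The objective equals $\pm(y(\delta,t)-y_0)$. Dualizing the last constraint shows that the optimal value is $\min_{\lambda\ge0}\Phi^\pm_k(\lambda)$. This proves~(i).

For the minus sign, $v\mapsto-h(b_l+vr_l)-\lambda|v|$ is convex on $[-1,0]$ and nonincreasing on $[0,1]$. We may thus take $V_l=\{-1,0\}$. Each column of the constraint matrix then has a one in a single interval row and at most one further one, in the budget row. Such a matrix is totally unimodular. If $\gamma/\tau$ is an integer, some optimal $s$ therefore has entries in $\{0,\tau\}$, which proves~(ii).
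\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:g}]
The function $v\mapsto b+rF^{-1}(v)$ is nondecreasing. Hence
\[
\E[b+\tilde\xi r]^-=\max_{u\in[0,1]}-\big(ub+L(u)r\big),
\]
and $u=F(-b/r)$ is a maximizer if $r>0$. Since $\eta^-h(p)=\eta p-(1-\eta)[p]^-$, we obtain
\[
\eta^-\,\E\,h(b+\tilde\xi r)=\min_{u\in[0,1]}w(u)\big(b-m(u)r\big).
\]
The terminal constraint requires this to equal $\eta^-(y^\star-y_0)/T$, that is,
\[
\min_{u\in[0,1]}w(u)\big(b-\beta(u)-m(u)r\big)=0 .
\]
As $w>0$, this holds if and only if $b=g(r)$, and the minimizers here are the maximizers in the definition of $g$.

Finally, $-m(u)$ is a weighted average of quantiles of $\tilde\xi$, so $m(u)\le1$. The inequality $L(u)\le u\mu$ gives $m(u)\ge-\mu\ge-\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:as}]
Suppose that $(b,r)$ is feasible. Then $y^\star=\E\,y(\tilde\delta,T)\in[0,\bar y]$. Also, $h(g(0))=(y^\star-y_0)/T=\E\,h(b+\tilde\xi r)$ lies between $h(-\bar y^-)$ and $h(\bar y^+)$. Thus the stated conditions are necessary. They are sufficient because under the bids $(g(0),0)$ the state-of-charge moves linearly from $y_0$ to $y^\star$. In particular, $0\in\X$ whenever the problem is feasible.

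Insert $b=g(r)$ into \eqref{eq:poly}. The first and third inequalities state that
\[
(1+m(u))r\le A^+-\beta(u)\quad\text{and}\quad(\theta+m(u))r\le B^+-\beta(u)\qquad\text{for all }u.
\]
The second states that $(1-m(u))r\le A^-+\beta(u)$ for some $u$. All coefficients of $r$ are nonnegative by Proposition~\ref{prop:g}. The three inequalities hold at $r=0$ and define a closed set, which is therefore $[0,\bar r]$. Adding the first two shows that $\bar r$ is finite.

The fourth inequality fails if and only if $(\theta-m(u))r>B^-+\beta(u)$ for all $u$. The set of such $r\in\R$ is open because $[0,1]$ is compact, and solving each inequality for $r$ shows that it equals $(r_{\rm lo},r_{\rm hi})$. This proves the formula for $\X$.

The set $\X$ is a union of at most two compact intervals with endpoints in $\{0,r_{\rm lo},r_{\rm hi},\bar r\}$. If $c^b\le0$, the cost $T(c^bg(r)-c^rr)$ is concave, and an endpoint is optimal. Let $c^b>0$. The right derivative of $g$ at $r$ is the largest slope $m(u)$ among the maximizers $u$. It is at least $c^r/c^b$ if and only if, at $r$, some line of slope at least $c^r/c^b$ lies weakly above all lines of slope less than $c^r/c^b$. The infimum of these $r\ge0$ is $r_{\rm s}$. The cost thus decreases up to $r_{\rm s}$ and is nondecreasing afterwards, so $r_{\rm s}$ or an endpoint is optimal.
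\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cvx}]
Suppose that $\X$ is disconnected, so that $0\le r_{\rm lo}<r_{\rm hi}\le\bar r$. The Lipschitz function $\theta r-g(r)$ exceeds $B^-$ on $(r_{\rm lo},r_{\rm hi})$ but not at $r_{\rm hi}$. Hence $g'(r)$ exists and exceeds $\theta$ at some $r\in(r_{\rm lo},r_{\rm hi})$. We have $g(r)<0$, because otherwise
\[
\theta r-g(r)\le\theta\big(r-g(r)\big)\le\theta A^-\le B^- .
\]
By Proposition~\ref{prop:g}, $g'(r)=m(u)$ for $u=F(-g(r)/r)\ge F(0)$. If $\mu\ge0$, then $-L(u)\le\E[\tilde\xi]^-\le\theta/2$. We also have $-L(u)\le u$. Therefore,
\[
\theta<m(u)\le\frac{(1-\eta)\min\{u,\theta/2\}}{\eta+(1-\eta)u}.
\]
In case (i), $u\ge\frac12$, and the right-hand side is at most $\theta(1-\eta)/(1+\eta)\le\theta$. In case (ii), the right-hand side is largest at $u=\theta/2$, where it is at most $\theta$ if and only if $\eta\ge\frac{1-\theta}{3-\theta}$. Both cases yield a contradiction.

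For the converse, let $\eta<1$ and $p\in[\theta/2,\theta)$. Let $\tilde\delta$ be the deterministic trajectory that equals $-1$ on $[0,pT]$ and $(\theta-p)/(1-p)$ afterwards. It lies in $\D$, and $\mu=\theta-2p$. Choosing $y^\star=y_0-T/\eta^-$, we obtain
\[
g(r)=\max\Big\{-1+(2p-\theta)r,\ \ -\frac1{w(p)}+m(p)r\Big\},\qquad m(p)=\frac{p-\eta(\theta-p)}{w(p)}.
\]
If $\eta<\frac{1-\theta}{3-\theta}$, then $m(p)>\theta$ for $p=\theta/2$, and $\mu=0$. For any $\eta<1$, we have $m(p)>\theta$ and $\mu<0$ when $p$ is close to $\theta$. Fix $p$ accordingly.

The first line is strictly higher at $r=0$. The second is strictly higher at its zero $\hat r=1/(p-\eta(\theta-p))$. Since $2p-\theta<\theta<m(p)$, the function $\theta r-g(r)$ increases strictly up to a point of $(0,\hat r)$ and decreases strictly afterwards. Choose $y_0$ so that $B^-=\max\{1,\theta\hat r\}$, the larger of its values at $0$ and $\hat r$. Take $\bar y$ and $\bar y^\pm$ large. Then $A^-=B^-/\theta\ge\hat r-g(\hat r)$, so $\bar r\ge\hat r$. Thus $\X$ contains $0$ and $\hat r$ but not the maximizer between them.
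\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
We reduce from \textsc{Exact Cover by 3-Sets}, which is NP-complete \citep[Problem~SP2]{GJ}. Given three-element subsets $E_1,\dots,E_n$ of $\{1,\dots,3q\}$, it asks whether some $z\in\{0,1\}^n$ satisfies
\begin{equation}\label{eq:cover}
\sum_{i:\,e\in E_i}z_i=1\qquad\text{for every element }e .
\end{equation}
We may assume that every element lies in some set, so that $q\le n$. Summing \eqref{eq:cover} over $e$ gives $\sum_iz_i=q$.

We will build an instance of \eqref{pb:R} with data of magnitude and denominators polynomial in $n$, a number $V$, and a tolerance $\varepsilon=1/\mathrm{poly}(n)$ with two properties.
\begin{enumerate}
\item[(A)] If an exact cover exists, some feasible bids cost $V$.
\item[(B)] If some $\varepsilon$-feasible bids cost at most $V+\varepsilon$, an exact cover exists.
\end{enumerate}
These imply both claims of the theorem. The proof of (B) will not use the terminal constraint, which may therefore be dropped.

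\medskip\noindent\emph{Step 1: Common structure.}
Measure the state-of-charge in multiples of $\eta^+$, so that $h(p)=\min\{p,\kappa p\}$ with $\kappa=1/\eta>1$. Fix an integer $Q\ge2$ such that $\kappa Q$ is an integer. Then $(\kappa-1)Q\ge1$. Set $\tau=1$, $y_0=0$, and $\tilde\delta=0$. The budget $\gamma$ will be an integer.

The \emph{depth} of interval $l$ is $r_l-b_l$, and its \emph{exposure} is $h(b_l)-h(b_l-r_l)\ge0$. Let $\underline y_k$ be $y(0,k)$ minus the largest total exposure of at most $\gamma$ intervals among the first $k$. By Proposition~\ref{prop:cr}(ii), the lower state-of-charge bound holds if and only if $\underline y_k\ge0$ for all $k$.

Each construction comes with \emph{reference bids} that depend on $z\in[0,1]^n$. They involve the numbers
\[
a_i=Q(i+1-z_i),\qquad\text{which satisfy}\quad Q\le a_1\le\dots\le a_n\le Q(n+1).
\]
The horizon has two phases. The first is a sequence of \emph{stages}, whose last intervals are called \emph{checkpoints}. For each element $e$ there is an \emph{element stage}. It consists of
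\[
\kappa Q\Big(\sum_{i:\,e\in E_i}(i+1)-1\Big)
\]
\emph{charging intervals}, followed by one \emph{element interval} for each $i$ with $e\in E_i$. After the element stages comes a \emph{test stage} for each $i$. The three element intervals of $i$ and one interval of its test stage form \emph{class} $i$.

We will specify a set $S_0$ of $\gamma$ first-phase intervals and a list $\pi_1,\dots,\pi_N$ of distinct members of $S_0$. The list ends with the members of class~$1$, then those of class~$2$, and so on up to class~$n$. The second phase contains \emph{replacement intervals} $k_1<\dots<k_N$, and we set $S_j=(S_{j-1}\setminus\{\pi_j\})\cup\{k_j\}$.

For $S\subseteq\{1,\dots,k\}$ with $|S|\le\gamma$, define the linear function
\[
\Lambda(k,S)=\sum_{l\le k}w_l\,\big(b_l-1_{l\in S}\,r_l\big),
\]
where $w_l=\kappa$ if the bracket is negative at the reference bids and $w_l=1$ otherwise. These signs will not depend on $z$. As $h(p)\le w_lp$, the function $\Lambda(k,S)$ is an upper bound on the state-of-charge at time $k$ under the trajectory that equals $-1$ on $S$ and $0$ elsewhere. The bound is exact at the reference bids. Let $\F$ consist of the following affine functions of the bids:
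\begin{enumerate}
\item[(F1)] $\Lambda(k,S_0\cap\{1,\dots,k\})$ for each checkpoint $k$;
\item[(F2)] $\Lambda(k_j,S_j)$ for $j=1,\dots,N$;
\item[(F3)] $\Lambda\big(k_j,(S_j\setminus\{\pi_{j+1}\})\cup\{\pi_j\}\big)$ whenever $\pi_j$ and $\pi_{j+1}$ lie in the same class;
\item[(F4)] further functions, specified below, that are of the form $\Lambda$ or are nonnegative by the power and sign constraints.
\end{enumerate}
We define the prices and $V$ through the identity
\[
\sum_k\big(c^b_kb_k-c^r_kr_k\big)=V+\sum_{f\in\F}f .
\]
For (A), it suffices to show that the reference bids of an exact cover are feasible and make every $f\in\F$ vanish.

For (B), write $s\lesssim s'$ if $s\le s'+P(n)\varepsilon$ for a polynomial $P$ that depends only on $\kappa$ and $Q$. Write $s\approx s'$ if this holds in both directions. For bids as in (B), every $f\in\F$ is at least $-\varepsilon\bar y$, and their sum is at most $\varepsilon$. Hence $f\approx0$ for all $f\in\F$. From this we will derive a vector $z$ with $z_i\gtrsim0$ that satisfies \eqref{eq:cover} up to $\approx$. Then also $z_i\lesssim1$ and $\sum_iz_i\approx q$, and we may replace $z$ by its projection onto $[0,1]^n$. We will further exhibit a trajectory in $\D$ and a time at which the state-of-charge is
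\begin{equation}\label{eq:peak}
\approx\ \bar y+\sum_{i=1}^n\varphi(z_i),\qquad\text{where}\quad\varphi(s)=h(1-Qs)-(1-s)h(1)-s\,h(1-Q).
\end{equation}

This suffices for (B). Indeed, $\varphi$ is concave, vanishes at $0$ and $1$, and satisfies $\varphi(1/Q)=(\kappa-1)(1-1/Q)>0$. Thus $\varphi(s)\ge\varphi(1/Q)\min\{s,1-s\}$ on $[0,1]$. The upper state-of-charge bound gives $\sum_i\varphi(z_i)\lesssim0$, so each $z_i$ is $\approx0$ or $\approx1$. The rounded vector satisfies \eqref{eq:cover} up to $\approx$. Both sides of \eqref{eq:cover} are then integers, so they are equal for a sufficiently small $\varepsilon=1/\mathrm{poly}(n)$.

\medskip\noindent\emph{Step 2: Setting (I).}
Put
\[
N=\gamma=4n,\quad R=Q(n+1),\quad C=2\kappa R,\quad H=(N+1)C,\quad\bar y^+=1,\quad\bar y^-=H+R .
\]
Test stage $i$ has $\kappa Q(i+1)$ charging intervals followed by a \emph{test interval}, which is the fourth member of class $i$. The set $S_0$ is the union of the classes. The second phase has $N+1$ stages. Stage $j$ consists of $C_j$ charging intervals and the replacement interval $k_j$, where $C_1=H$ and $C_j=C$ for $j\ge2$. Thus $K=k_{N+1}$. We put $\pi_{N+1}=k_1$. The reference bids are as follows.
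\[
\begin{array}{l|ccc}
\text{Interval} & r & \text{depth} & b+r\\\hline
\text{charging} & 0 & -1 & 1\\
\text{element, class }i & (1+a_i)/2 & a_i & 1\\
\text{test, class }i & (1+a_i)/2 & Q(i+1) & 1-Qz_i\\
\text{replacement }k_j & R & C_j/\kappa+r_{\pi_j} & \le C/\kappa-C_j/\kappa
\end{array}
\]
They respect the power limits, and $b_l<0$ in all intervals other than the charging intervals. With $k^*=k_1-1$, set
\[
\bar y=k^*-q+q\,h(1-Q),\qquad y^\star=\kappa NR .
\]
The family (F4) contains $2(1-b_l-r_l)$ for each charging or element interval and $r_l$ for each charging interval. It also contains $\Lambda(K,S)$ for each of the $N+1$ sets $S$ that consist of $N$ replacement intervals.

\emph{Prices.} Charging intervals have $c^r_l=2-1=1$. Every other interval belongs to the set $S$ of some $\Lambda\in\F$, so $c^r_l>0$ throughout. Each $\Lambda$ makes a nonnegative contribution to $c^b_l-c^r_l$. The functions $\Lambda(K,S)$ contribute at least $1$ for a replacement interval and at least $N+1\ge5$ for any other interval. The remaining functions subtract at most $4$, and nothing for replacement intervals. Hence $c^b_l>c^r_l$.

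\emph{Property (A).} Let $z$ be an exact cover. The exposures are $0$ for charging intervals and $\kappa r_l$ otherwise. They are equal within each class, nondecreasing from one class to the next, and largest for the replacement intervals. So every set $S$ used in $\F$ has maximal total exposure, and the corresponding $\Lambda(k,S)$ equals $\underline y_k$.

The value $\underline y_k$ rises by $1$ in each charging interval. It falls by $\kappa$ times the depth in each class interval. In interval $k_j$, it changes by $\kappa r_{\pi_j}$ minus $\kappa$ times the depth, that is, by $-C_j$. Its net change over an element stage is $\kappa Q(\sum_{i:\,e\in E_i}z_i-1)=0$, and its net change over every other stage is $0$ as well. Thus $\underline y_k\ge0$ for all $k$, every $f\in\F$ vanishes, and $y(0,K)=\kappa NR=y^\star$.

For the upper bound, note that $y(\delta,t)\le Y(t):=\int_0^th(b(t')+r(t'))\,\mathrm dt'$. During the first phase, $Y(t)\le t\le k^*-H\le\bar y$, because $q-q\,h(1-Q)\le n\kappa Q\le H$. The function $Y$ then rises to $Y(k^*)=\bar y$. It falls by at least $H-C=NC$ in interval $k_1$. Afterwards it rises only in the $NC$ remaining charging intervals, by $1$ in each. Hence $Y\le\bar y$, and the reference bids are feasible.

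\emph{Property (B).} By (F4), charging intervals have $(b_l,r_l)\approx(1,0)$, and element intervals have $b_l+r_l\approx1$. Subtracting (F2) from (F3) shows that $r_l$ is approximately constant on each class. Define $z_i\in\R$ so that $r_l=(1+a_i)/2$ in test interval $i$. The element intervals of class $i$ then have depth $\approx a_i$.

Now take differences of consecutive functions in (F1), starting from the value $0$ at time~$0$. The element stages yield \eqref{eq:cover} up to $\approx$. Test stage $i$ shows that its test interval has depth $\approx Q(i+1)$, and hence $b_l+r_l\approx1-Qz_i$. The limit $\bar y^+=1$ gives $z_i\gtrsim0$. Under the trajectory that equals $1$ on $S_0$ and $0$ elsewhere, the state-of-charge at time $k^*$ is $\approx k^*-n+\sum_ih(1-Qz_i)$. As $\sum_iz_i\approx q$, this proves \eqref{eq:peak}.

\medskip\noindent\emph{Step 3: Setting (II).}
Put
\[
M=2\lceil\kappa\rceil(n+1),\quad\rho=\frac{1+QM}{2}\ge\kappa Q(n+1),\quad\bar y^+=2\rho+1,\quad\bar y^-=Q(M+1).
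\]
The first phase begins with an additional stage of $\kappa Q(M+1)$ charging intervals followed by an \emph{anchor interval}. Test stage $i$ consists of $\kappa Q(i+1)$ charging intervals, the fourth member of class $i$, another $\kappa QM$ charging intervals, and a test interval, which here belongs to no class. Let $\gamma$ be the length of the first phase, and let $S_0=\{1,\dots,\gamma\}$. The list $\pi$ contains all charging intervals, followed by the classes. The second phase consists only of the replacement intervals $k_j=\gamma+j$ for $j=1,\dots,N$.

The reference bids have $r=\rho$ and the following depths.
\[
\begin{array}{l|ccc}
\text{Interval} & \text{depth} & \text{sign of }b & \text{exposure}\\\hline
\text{charging} & -1 & + & \rho\\
\text{class }i & a_i & + & \rho+(\kappa-1)a_i\\
\text{replacement }k_j & d_j=(\text{exposure of }\pi_j)/\kappa & + & \rho+(\kappa-1)d_j\\
\text{test }i & Q(M+z_i) & - & \kappa\rho\\
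\text{anchor} & Q(M+1) & - & \kappa\rho
\end{array}
\]
We have $a_n\le\rho/\kappa\le d_j<\rho$. This confirms the signs and shows that the rows are ordered by exposure. The power limits hold. Moreover, $b_l+\rho$ equals $1-Qz_i$ in test interval $i$ and $1-Q$ in the anchor, and it is positive elsewhere.

At the reference bids, let
\[
U(z)=\sum_{l\le\gamma}h(b_l+\rho)+\sum_{l>\gamma}b_l .
\]
On $[0,1]^n$, both $U(z)-\sum_i\varphi(z_i)$ and $y(0,K)$ are affine in $z$. Each has the same coefficient for all $z_i$, since every $i$ accounts for four class intervals, four replacement intervals, and one test interval. Let $\bar y$ and $y^\star$ be their respective values when $\sum_iz_i=q$. The family (F4) contains $\bar y^+-b_l-r_l$ for each charging interval and $\bar y^-+b_l-r_l$ for the anchor.

\emph{Prices.} Every interval belongs to the set $S$ of some $\Lambda\in\F$, so $c^r_l>0$. Only the functions $\bar y^+-b_l-r_l$ reduce $c^b_l-c^r_l$, each by $2$. A charging interval lies outside $S_j$ for at least $4n+1$ indices $j$, which more than compensates. Hence $c^b_l\ge c^r_l$, strictly so for charging intervals. With a single block, only $\sum_lc^r_l$ matters. We may therefore replace $c^r$ by a multiple of $c^b$ with the same sum, after which $0<c^r_l<c^b_l$ for all $l$.

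\emph{Property (A).} Let $z$ be an exact cover. For $k\le\gamma$ we have $\underline y_k=\sum_{l\le k}h(b_l-\rho)$. This value rises by $1$ in each charging interval and falls by $\kappa$ times the depth in each other interval. It vanishes at each checkpoint and equals $\kappa Qz_i\ge0$ after the class interval of test stage $i$. Hence it is never negative. In the second phase, the sets in (F2) and (F3) have maximal total exposure. In interval $k_j$, the value $\underline y_k$ changes by the exposure of $\pi_j$ minus $\kappa d_j$, which is $0$. Thus the lower bound holds and every $f\in\F$ vanishes. The terminal constraint holds by the choice of $y^\star$.

As all slopes of $h$ are at least $1$, we have $h(b+v\rho)\le h(b+\rho)-\rho(1-v)$ for $v\le1$. For every $\delta\in\D$, it follows that
\[
y(\delta,t)\le Y(t):=\int_0^th\big(b(t')+\rho\big)\,\mathrm dt'-\rho\,[t-\gamma]^+,\qquad\text{and}\quad Y(K)=U(z)=\bar y .
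\]
The function $Y$ decreases only in the anchor and test intervals, by at most $(n+1)\kappa Q\le\rho$ in total. During the second phase it increases by
\[
\sum_{l>\gamma}b_l\ \ge\ \kappa Q(M+1)\Big(\rho-\frac\rho\kappa\Big)\ \ge\ \rho,
\]
where we counted only the replacements of the first stage's charging intervals. Hence $Y\le\bar y$, and the reference bids are feasible. This argument applies to every binary $z$ with $q$ ones, so $\bar y\ge Y(1)>0$ whether or not a cover exists.

\emph{Property (B).} By (F4), charging intervals have $b_l-r\approx2\rho+1-2r$, and the anchor has depth $\approx Q(M+1)$. The first checkpoint gives $\kappa Q(M+1)(2\rho-2r)\approx0$. Hence $r\approx\rho$, and charging intervals have depth $\approx-1$.

Removing a class interval from $S$ increases $\Lambda(k,S)$ by $r$ plus $\kappa-1$ times its depth. Subtracting (F2) from (F3) therefore shows that the depth is approximately constant on each class. Define $z_i\in\R$ so that the class interval in test stage $i$ has depth $a_i$. Differences of consecutive functions in (F1) then yield \eqref{eq:cover} up to $\approx$, and they show that test interval $i$ has depth $\approx Q(M+z_i)$. If $k$ is the class interval of test stage $i$, the lower state-of-charge bound gives
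\[
\kappa Qz_i\approx\Lambda(k,\{1,\dots,k\})\gtrsim0 .
\]
Finally, differences of consecutive functions in (F2), starting from the last checkpoint, show that interval $k_j$ has depth $\approx d_j$. All bids are thus approximately the reference bids for $z$. Under the trajectory that equals $1$ on $S_0$ and $0$ elsewhere, the terminal state-of-charge is $\approx U(z)$. As $\sum_iz_i\approx q$, this proves \eqref{eq:peak}.

In both settings $K=O(n^3)$, and all data have polynomially bounded numerators and denominators. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ptas}]
Let $\tau'=\min\{\tau,\gamma\}$. A trajectory in $\D$ can stay at $1$ or at $-1$ for the time $\tau'$ within any trading interval, so feasible bids satisfy $\tau'|h(b_k\pm r_k)|\le\bar y$. Without changing the feasible set, we may thus lower the power limits so that $\bar y^+\le\bar y/(\eta^+\tau')$ and $\bar y^-\le\eta^-\bar y/\tau'$. Then
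\[
W:=\frac{T(\bar y^++\bar y^-)}{\eta^-\bar y}\le2\chi .
\]
Put $N=\lceil6W/\varepsilon\rceil$, $\omega=(\bar y^++\bar y^-)/N$, and $J=\lceil3/\varepsilon\rceil$. Let $\lambda_j=j\bar y/(J\gamma)$ for $j=0,\dots,J$, and let $\langle\cdot\rangle$ denote rounding up to a multiple of $\varepsilon\bar y/(3K)$.

With $v_k=b_k+r_k+\bar y^-$, the power and sign constraints read $0\le2r_k\le v_k\le N\omega$. We call bids that satisfy them \emph{grid bids} if all $2r_k$ and $v_k$ are multiples of $\omega$.

\emph{Algorithm.} The state after $k$ intervals consists of $r_k$ and the $2J+3$ sums
\[
Z^\pm_j=\sum_{l\le k}\big\langle\tau\psi^\pm_{\lambda_j}(b_l,r_l)\big\rangle\quad(j=0,\dots,J),\qquad Z=\sum_{l\le k}\big\langle G_l(b_l,r_l)\big\rangle .
\]
From a state after $k-1$ intervals, we allow every grid bid $(b_k,r_k)$ that respects the block constraint and for which there are indices $j_+$ and $j_-$ with
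\begin{equation}\label{eq:test}
\gamma\lambda_{j_\pm}+Z^\pm_{j_\pm}+\tau\big[\psi^\pm_{\lambda_{j_\pm}}(b_k,r_k)\big]^+\le Y^\pm+\varepsilon\bar y,
\end{equation}
where $Y^+=\bar y-y_0$ and $Y^-=y_0$. This transition costs $\tau(c^b_kb_k-c^r_kr_k)$. We accept a final state if $|y_0+Z-y^\star|\le2\varepsilon\bar y/3$. The algorithm returns the bids along a cheapest path to an accepted state and reports infeasibility if there is none. Without the terminal constraint, it accepts every final state.

\emph{Running time.} Before rounding, each summand has absolute value at most $W\bar y/K$. Each sum thus takes $O(K\chi/\varepsilon)$ values. There are $O(N^2)$ grid bids per interval, and each $\psi^\pm_\lambda$ is a maximum over at most four points. As $K\le\chi$, the layered graph can be built and searched in $(\chi/\varepsilon)^{O(1/\varepsilon)}$ operations.

\emph{The output is $\varepsilon$-feasible.} Since we round up, \eqref{eq:test} implies $\Phi^\pm_k(\lambda_{j_\pm})\le Y^\pm+\varepsilon\bar y$. Proposition~\ref{prop:cr}(i) then gives the relaxed state-of-charge bounds. Moreover, $y_0+Z$ differs from $\E\,y(\tilde\delta,T)$ by at most $\varepsilon\bar y/3$.

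\emph{The output costs no more than any feasible bids.} Fix feasible bids. For each $k$ and each sign, choose a minimizer $\lambda$ of $\Phi^\pm_k$, so that $\Phi^\pm_k(\lambda)\le Y^\pm$. Since $\psi^\pm_\lambda(b,r)\ge\pm h(b)$ and $0\le y(0,t)\le\bar y$, we have
\[
\Phi^\pm_k(\lambda)\ge\gamma\lambda\pm\big(y(0,(k-1)\tau)-y_0\big)\ge\gamma\lambda-Y^\mp .
\]
Hence $\gamma\lambda\le Y^++Y^-=\bar y$. As $\psi^\pm_\lambda$ is nonincreasing in $\lambda$, rounding $\lambda$ up to the next $\lambda_j$ increases $\Phi^\pm_k$ by at most $\bar y/J\le\varepsilon\bar y/3$.

Next, apply the map $s\mapsto\omega\lfloor s/\omega+\tilde u\rfloor$ to all numbers $2r_k$ and $v_k$, using a single $\tilde u$ uniformly distributed on $[0,1)$. This map is monotone and fixes $0$ and $N\omega$, so it produces grid bids that respect the blocks. It is also unbiased. Since the cost is affine in these numbers, some realization does not increase the cost.

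For this realization, the power $b_k+\delta r_k=v_k-\bar y^--(1-\delta)r_k$ changes by at most $2\omega$ for every $\delta\in[-1,1]$. Therefore, each $\Phi^\pm_k(\lambda_j)$ and the expected terminal state-of-charge change by at most $2\omega T/\eta^-\le\varepsilon\bar y/3$. Rounding the summands adds at most another $\varepsilon\bar y/3$. The grid bids thus pass \eqref{eq:test} in every interval and end in an accepted state. So the algorithm finds a path, and this path costs no more than the feasible bids we started from.
\end{proof}

\end{document}
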